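\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmR}{Theorem R}
\newtheorem*{thmBV}{Theorem BV}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\dimH}{\dim_{\rm H}}

\begin{document}

\title{The unbounded Mass Transference Principle for rectangles:\\ dispensing with the Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the `unbounded' Mass Transference Principle for rectangles of Li, Liao, Velani, Wang \& Zorin. It uses an inequality for a single rectangle, a greedy covering lemma and Baire's theorem. No Cantor set is built, and rectangles of different sizes are not treated separately. Under a one-sided condition on the exponents, the same proof gives infinite Hausdorff measure at the critical exponent without any ubiquity assumption. It also extends to resonant sets.
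\end{abstract}

\section{Introduction}

Limsup sets of rectangles arise in weighted simultaneous Diophantine approximation. Let $\Psi=(\psi_1,\dots,\psi_d)$ be a tuple of positive functions and let $\|\cdot\|$ be the distance to the nearest integer. Write
\[
W_d(\Psi):=\big\{\mathbf{x}\in[0,1]^d:\ \|qx_i\|<\psi_i(q)\ \ (1\le i\le d)\ \text{ for infinitely many }q\in\N\big\}.
\]
Rynne \cite{Rynne} found the Hausdorff dimension of this set for power functions.

\begin{thmR}
If $\psi_i(q)=q^{-\tau_i}$, where $0<\tau_i<\infty$ and $\tau_1+\dots+\tau_d>1$, then
\[
\dimH W_d(\Psi)=\min_{1\le i\le d}\frac{d+1+\sum_{k=1}^d\max\{\tau_i-\tau_k,0\}}{1+\tau_i}\,.
\]
\end{thmR}

The lower bound is the harder half. Wang \& Wu \cite{WW} showed that it is an instance of a general principle: if a limsup set of rectangles has full measure, then shrinking the rectangles leaves a limsup set whose dimension is at least an explicit number. They require every side to shrink at a polynomial rate. This excludes, for example,
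\[
S(\tau):=W_2(\Psi)\qquad\text{with}\quad \psi_1(q)=q^{-\tau},\quad \psi_2(q)=e^{-q}.
\]
Li, Liao, Velani, Wang \& Zorin \cite{LLVWZ} removed the restriction. Their main result is the `unbounded' Mass Transference Principle, stated below as Theorem~\ref{main}. From it they deduce the dimension of $W_d(\Psi)$ for all non-increasing $\psi_i$, and in particular that $\dimH S(\tau)=\min\{1,3/(1+\tau)\}$.

The purpose of this paper is to give a simpler proof of Theorem~\ref{main}. The whole proof is in \S\ref{sec:number} and \S\ref{sec:proof}, and the only theorem it quotes is Baire's. It also yields a Hausdorff measure statement, Theorem~\ref{measure}, of which the following is a sample.

\begin{theorem}\label{example}
Let $\tau>0$ and $s=\min\{1,3/(1+\tau)\}$. Then $\cH^s(S(\tau))=\infty$.
\end{theorem}

\begin{remark}
The proof in \cite[\S\S4--5]{LLVWZ} follows the Cantor set method of Beresnevich \& Velani \cite{BV} and of \cite{WW}. It rounds the radii to powers of two, constructs a Cantor set and a limit measure, and estimates the measure of a ball by sorting the rectangles that meet it by size. It relies on \cite{WW} for bounded exponents.

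The simplest alternative we know of is that of He \cite{He}; see also Hussain \& Simmons \cite{HS} and Eriksson-Bique \cite{EB}. There one first proves a general theorem that passes from Hausdorff content bounds in all balls to the limsup set, and then verifies those bounds for unions of rectangles. He reaches the unbounded setup under the stronger hypothesis of uniform local ubiquity \cite[Theorem~2.9]{He}. Under the full measure hypothesis he treats bounded exponents, or sets no wider than the shortest side of the original rectangle \cite[Theorems~2.10 and 2.11]{He}. He also obtains the large intersection property, which we do not address.

Two things shorten the argument here. The estimate \eqref{key} for one rectangle can be summed over disjoint rectangles of arbitrary sizes, so no sorting is needed. A single application of Baire's theorem then does the work of the Cantor construction or of the general content theorem.
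\end{remark}

\begin{remark}
Several ingredients are borrowed. Lemma~\ref{cover} is a form of the $K_{G,B}$ lemma of \cite{BV}, given for rectangles in \cite{WW,LLVWZ}. Moving the mass of a large rectangle uniformly onto the small one inside it is also the idea of those papers. Testing an arbitrary cover, instead of building a measure on the limsup set, is in the spirit of the content arguments of Falconer \cite{F94} and of \cite{EB}. The use of Baire's theorem on the support of a measure is a standard device, familiar from lower bounds for packing dimension.
\end{remark}

\section{The transference principles}\label{sec:MTP}

We begin with notation. The $s$-dimensional Hausdorff measure $\cH^s(E)$ is the limit as $\eta\to0$ of $\inf\sum_j(\operatorname{diam}A_j)^s$, the infimum being over countable covers of $E$ by sets $A_j$ of diameter at most $\eta$. Thus $\cH^s(E)=\infty$ implies $\dimH E\ge s$. We write $a\ll b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if $a\ll b\ll a$.

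For $1\le i\le p$, let $X_i\subset\R^{d_i}$ be locally compact and carry a $\delta_i$-Ahlfors regular probability measure $\mu_i$, where $\delta_i>0$. This means that
\begin{equation}\label{AR}
\mu_i(B(x,r))\asymp r^{\delta_i}
\end{equation}
for all $x\in X_i$ and all small $r>0$. Since $\mu_i$ is finite, \eqref{AR} then holds on any bounded range of radii, and it holds for closed balls as well as open ones. Put
\[
X:=\prod_{i=1}^pX_i,\qquad \mu:=\mu_1\times\dots\times\mu_p,\qquad \delta:=\delta_1+\dots+\delta_p .
\]
We give $X$ the maximum metric, so that a ball of radius $\rho$ in $X$ is a product of balls of radius $\rho$. All balls are taken in, and centred in, the space concerned, and $B(x,r)$ is open. If $Q$ is a product of balls, $cQ$ has the same centre and $c$ times the radii.

For power functions, the original principle of \cite{BV} has the following non-trivial case.

\begin{thmBV}
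Let $p=1$, $0<s<\delta$ and $r_n\to0$. If $\limsup B(x_n,r_n^{s/\delta})$ has full measure, then $\cH^s\big(B\cap\limsup B(x_n,r_n)\big)=\infty$ for every ball $B$.
\end{thmBV}

\subsection{The principle for rectangles}

Let $\vu\in(0,\infty)^p$ and $\vv\in(0,\infty]^p$ satisfy $u_i\le v_i$ for all $i$, and let $\cL:=\{i:v_i<\infty\}$. For $i\in\cL$, partition $\{1,\dots,p\}$ into
\[
\cK_1(i):=\{k:u_k>v_i\},\qquad \cK_2(i):=\{k:v_k\le v_i\},\qquad \cK_3(i):=\{k:u_k\le v_i<v_k\},
\]
and set
\[
s(\vu,\vv,i):=\sum_{k\in\cK_1(i)}\delta_k+\sum_{k\in\cK_2(i)}\delta_k\Big(1-\frac{v_k-u_k}{v_i}\Big)+\sum_{k\in\cK_3(i)}\frac{\delta_ku_k}{v_i}\,.
\]
The \emph{dimensional number} is
\[
s_0=s_0(\vu,\vv):=\min\Big\{\min_{i\in\cL}s(\vu,\vv,i),\ \sum_{k\in\cL}\delta_k\Big\}.
\]
It lies in $[0,\delta]$, and equals $0$ when $\cL$ is empty.

\begin{theorem}[{\cite[Theorem~2.1]{LLVWZ}}]\label{main}
For $1\le i\le p$ and $n\in\N$, let $x_{i,n}\in X_i$, and let $r_n$ and $v_{i,n}$ be positive reals with $r_n\to0$ and $v_{i,n}\to v_i$ as $n\to\infty$. Suppose that
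\begin{equation}\label{full}
\mu\Big(\limsup_{n\to\infty}\prod_{i=1}^pB(x_{i,n},r_n^{u_i})\Big)=1 .
\end{equation}
Then the set
\[
W:=\limsup_{n\to\infty}\prod_{i=1}^pB(x_{i,n},r_n^{v_{i,n}})
\]
satisfies $\dimH W\ge s_0(\vu,\vv)$.
\end{theorem}

The balls in \eqref{full} are the scaled balls $B_{i,n}^{s_{i,n}}$ of \cite{LLVWZ}. Our proof applies equally if any of the balls in the statement are closed, and it gives the following at no extra cost.

\begin{theorem}\label{measure}
In the setting of Theorem~\ref{main}, suppose also that $0<s_0<\delta$ and that $v_{i,n}\le v_i$ for all $i$ and all large $n$. Then $\cH^{s_0}(\Omega\cap W)=\infty$ for every non-empty open set $\Omega\subset X$.
\end{theorem}

\begin{remark}
The condition $v_{i,n}\le v_i$ is automatic when $v_i=\infty$ and when the exponents are constant. It cannot simply be dropped: as noted in \cite{LLVWZ}, for $\tau>1$ and $\psi(q)=q^{-\tau}(\log q)^{-1-\tau}$ the set $W_1(\psi)$ has measure zero at its critical exponent $2/(1+\tau)$. Taking $p=1$, $u_1=s/\delta$ and $v_{1,n}=1$ recovers Theorem~BV. For $p>1$ the Hausdorff measure statements in \cite{WW,He} assume local ubiquity, and we have not seen one that needs only \eqref{full}.
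\end{remark}

\subsection{Proof of Theorem~\ref{example} modulo Theorem~\ref{measure}}

The set $S(\tau)$ grows as $\tau$ decreases, so we may assume that $\tau\ge2$. Take $X_1=X_2=[0,1]$ with Lebesgue measure. List the integer triples $(m_1,m_2,q)$ with $q\ge2$ and $0\le m_1,m_2\le q$ in order of increasing $q$. For the $n$th triple put
\[
x_{i,n}=m_i/q,\qquad r_n=1/q,\qquad v_{1,n}=1+\tau,\qquad v_{2,n}=1+q/\log q .
\]
Then $W\subset S(\tau)$ and $\vv=(1+\tau,\infty)$. Dirichlet's theorem gives \eqref{full} with $\vu=(3/2,3/2)$. Here $s_0=\min\{1,3/(1+\tau)\}$, and Theorem~\ref{measure} applies. \qed

\section{A property of the dimensional number}\label{sec:number}

The dimensional number enters the proof only through the following inequality.

\begin{proposition}\label{number}
Let $\epsilon\ge0$ and $0<r<1$. Put $a_i=r^{u_i}$ and $b_i=r^{w_i}$, where the $w_i$ are real numbers with $w_i\le(1+\epsilon)v_i$. Then, for all $0<\rho\le1$,
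\begin{equation}\label{product}
\prod_{i=1}^p\left(\frac{\min\{1,\rho/b_i\}}{\min\{1,\rho/a_i\}}\right)^{\delta_i}\ \le\ \rho^{\,s_0-\epsilon\delta-\delta}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\rho=r^A$ with $A\ge0$. The $i$th quotient equals $r^{\min\{u_i,A\}-\min\{w_i,A\}}$. Whether or not $v_i$ is finite, we have $\min\{w_i,A\}\le\min\{v_i,A\}+\epsilon A$. It therefore suffices to show that
\begin{equation}\label{g}
g(A):=\sum_{k=1}^p\delta_k\big(\min\{v_k,A\}-\min\{u_k,A\}\big)\ \le\ (\delta-s_0)A .
\end{equation}
At $A=v_i$ with $i\in\cL$, the $k$th bracket equals $0$, $v_k-u_k$ or $v_i-u_k$ according as $k$ lies in $\cK_1(i)$, $\cK_2(i)$ or $\cK_3(i)$. Hence $g(v_i)=(\delta-s(\vu,\vv,i))\,v_i$, and \eqref{g} holds on the set $P:=\{0\}\cup\{v_i:i\in\cL\}$. Between consecutive points of $P$ the function $g$ is convex, since each $\min\{v_k,A\}$ is affine there and each $\min\{u_k,A\}$ is concave. So \eqref{g} holds on $[0,\max P]$. Beyond $\max P$ the slope of $g$ is at most $\sum_{k\notin\cL}\delta_k\le\delta-s_0$, so \eqref{g} continues to hold.
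\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{measure}}\label{sec:proof}

We shall suppose that the limsup set has a cover by balls $U_j$ with radii satisfying $\sum_j\rho_j^s<\infty$. Baire's theorem gives an open set in which, from some index on, the cover contains almost all of each small rectangle. The corresponding large rectangles fill a definite amount of measure, and this will keep the tails of $\sum_j\rho_j^s$ from tending to zero.

Throughout this section, $0<r_n<1$ and $r_n\to0$, and we work with open rectangles
\begin{equation}\label{Q}
Q_n:=\prod_{i=1}^pB(x_{i,n},2r_n^{u_i})\qquad\text{such that}\qquad \mu\Big(\limsup_{n\to\infty}Q_n\Big)=1 .
\end{equation}
Implied constants never depend on the indices $n,N,j,J$, or on the ball or open set under consideration.

\subsection{A covering lemma}

\begin{lemma}\label{cover}
Let $V\subset X$ be open and let $N\in\N$. There is a set $I$ of integers $n\ge N$ such that the rectangles $Q_n$ $(n\in I)$ are disjoint, lie in $V$, and satisfy $\mu(V)\ll\sum_{n\in I}\mu(Q_n)$.
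\end{lemma}

\begin{proof}
Since $r_n\to0$, it follows from \eqref{Q} that the rectangles $Q_n\subset V$ with $n\ge N$ cover almost all of $V$. They can be listed in order of non-increasing $r_n$. Go through the list, keeping a rectangle if it misses all those already kept. Every listed $Q_m$ meets a kept $Q_n$ with $r_n\ge r_m$, and then $Q_m\subset3Q_n$. Finally, $\mu(3Q_n)\ll\mu(Q_n)$ by \eqref{AR}.
\end{proof}

\subsection{From a single rectangle to the limsup set}

\begin{proposition}\label{transfer}
Let $0<s<\delta$, and let $E_n\subset Q_n$ be non-empty open sets. Suppose that
\begin{equation}\label{key}
\frac{\mu(E_n\cap U)}{\mu(E_n)}\ \ll\ \rho^{\,s-\delta}\,\frac{\mu(Q_n\cap2U)}{\mu(Q_n)}
\end{equation}
for every $n$ and every closed ball $U$ of radius $\rho\le1$. Then $\cH^s(\Omega\cap\limsup E_n)=\infty$ for every non-empty open set $\Omega\subset X$.
\end{proposition}

\begin{proof}
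Put $E:=\Omega\cap\limsup E_n$ and suppose that $\cH^s(E)<\infty$. Then, for every $0<\eta\le1$, the set $E$ is covered by the interiors of countably many closed balls $U_j$ with radii $0<\rho_j\le\eta$ and $\sum_j\rho_j^s\le\cH^s(E)+2$. We have $\sum_j\mu(U_j)\ll\eta^{\delta-s}\sum_j\rho_j^s$. So we may fix such a cover for which
\[
F:=\Omega\setminus\bigcup_jU_j\qquad\text{satisfies}\qquad\mu(F)>0 .
\]

\noindent\emph{Step 1: localising.} Let $K$ be the set of points of $\Omega$ all of whose open neighbourhoods meet $F$ in positive measure. Then $\mu(F\setminus K)=0$, so $K$ is non-empty. It is closed in $\Omega$ and hence locally compact. It misses the interior of each $U_j$, so $K\cap E=\emptyset$. In other words, $K$ is the union of the relatively closed sets
\[
K\setminus\bigcup_{n\ge N}E_n\qquad(N\in\N).
\]
By Baire's theorem, one of these has non-empty interior in $K$. Thus there are $N\in\N$ and an open set $V\subset\Omega$ meeting $K$ such that $V\cap K\cap E_n=\emptyset$ for all $n\ge N$. Consequently
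\begin{equation}\label{baire}
\mu(V\cap F)>0\qquad\text{and}\qquad\mu(V\cap F\cap E_n)=0\quad\text{for all }n\ge N .
\end{equation}

\noindent\emph{Step 2: summing.} Given $J\in\N$, apply Lemma~\ref{cover} to $N$ and the open set
\[
V_J:=V\setminus\bigcup_{j\le J}U_j\ \supset\ V\cap F .
\]
Let $n\in I$. Then $E_n\subset V_J$, so $E_n$ misses every $U_j$ with $j\le J$, and by \eqref{baire} it meets $F$ in a null set. Hence the balls $U_j$ with $j>J$ cover almost all of $E_n$. By \eqref{key},
\[
\mu(Q_n)\ \le\ \mu(Q_n)\sum_{j>J}\frac{\mu(E_n\cap U_j)}{\mu(E_n)}\ \ll\ \sum_{j>J}\rho_j^{\,s-\delta}\,\mu(Q_n\cap2U_j).
\]
Sum this over $n\in I$. Since the $Q_n$ are disjoint, we obtain
\[
\mu(V\cap F)\ \le\ \mu(V_J)\ \ll\ \sum_{n\in I}\mu(Q_n)\ \ll\ \sum_{j>J}\rho_j^{\,s-\delta}\,\mu(2U_j)\ \ll\ \sum_{j>J}\rho_j^{\,s}.
\]
The right hand side tends to $0$ as $J\to\infty$, which contradicts \eqref{baire}.
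\end{proof}

\subsection{The estimate for a single rectangle}\label{sec:single}

We may assume that $s_0>0$. For Theorem~\ref{main}, take any $\epsilon>0$ with $\epsilon\delta<s_0$. For Theorem~\ref{measure}, take $\epsilon=0$. In both cases $s:=s_0-\epsilon\delta$ lies in $(0,\delta)$.

Replacing $v_{i,n}$ by $\max\{v_{i,n},u_i\}$ preserves the hypotheses and can only shrink $W$. After doing so and discarding finitely many $n$, we have
\begin{equation}\label{normal}
r_n<1\qquad\text{and}\qquad u_i\le v_{i,n}\le(1+\epsilon)v_i\qquad\text{for all }i\text{ and }n.
\end{equation}
By \eqref{full}, the rectangles $Q_n$ satisfy \eqref{Q}. We verify \eqref{key} for
\[
E_n:=\prod_{i=1}^pB(x_{i,n},b_i)\subset Q_n,\qquad\text{where}\quad b_i:=r_n^{v_{i,n}}\ \le\ a_i:=r_n^{u_i}.
\]
Let $U$ be a closed ball of radius $\rho\le1$. There is nothing to prove unless some point $\mathbf{z}$ lies in $E_n\cap U$. The $i$th factor of $E_n\cap U$ lies in a ball of radius $\min\{b_i,\rho\}$, so \eqref{AR} gives
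\begin{equation}\label{upper}
\frac{\mu(E_n\cap U)}{\mu(E_n)}\ \ll\ \prod_{i=1}^p\min\{1,\rho/b_i\}^{\delta_i}.
\end{equation}
Since $z_i\in B(x_{i,n},a_i)$ and $\mathbf{z}\in U$, the set $Q_n\cap2U$ contains $\prod_iB(z_i,\min\{a_i,\rho\})$. So \eqref{AR} also gives
\begin{equation}\label{lower}
\frac{\mu(Q_n\cap2U)}{\mu(Q_n)}\ \gg\ \prod_{i=1}^p\min\{1,\rho/a_i\}^{\delta_i}.
\end{equation}
Dividing \eqref{upper} by \eqref{lower} and applying Proposition~\ref{number} with $w_i=v_{i,n}$ yields \eqref{key}.

Proposition~\ref{transfer} now shows that $\cH^{s_0-\epsilon\delta}(\Omega\cap W)=\infty$ for every non-empty open $\Omega$. With $\epsilon=0$ this is Theorem~\ref{measure}, and letting $\epsilon\to0$ gives Theorem~\ref{main}. \qed

\section{From points to resonant sets}

A version of Theorem~\ref{main} for resonant sets is stated in \cite[Theorem~6.1]{LLVWZ}, with the proof left to the reader. It too follows from Propositions~\ref{number} and \ref{transfer}.

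For $1\le i\le p$ and $m\in\N$, let $\cR_{i,m}\subset X_i$, and let $\Delta(\cR_{i,m},t)$ be its open $t$-neighbourhood in $X_i$. Fix $0\le\kappa<1$. As in \cite{AB,WW}, we assume the \emph{$\kappa$-scaling property}: there is $t_0>0$ such that
\begin{equation}\label{scaling}
\mu_i\big(B(x,t)\cap\Delta(\cR_{i,m},t')\big)\asymp t^{\delta_i\kappa}(t')^{\delta_i(1-\kappa)}
\end{equation}
uniformly for $m\in\N$, $x\in\cR_{i,m}$ and $0<t'<t<t_0$.

\begin{theorem}\label{resonant}
Let $r_m$ and $v_{i,m}$ be positive reals with $r_m\to0$ and $v_{i,m}\to v_i$. If $\limsup_m\prod_i\Delta(\cR_{i,m},r_m^{u_i})$ has full measure, then
\[
\dimH\Big(\limsup_{m\to\infty}\prod_{i=1}^p\Delta(\cR_{i,m},r_m^{v_{i,m}})\Big)\ \ge\ \kappa\delta+(1-\kappa)\,s_0(\vu,\vv).
\]
\end{theorem}

\begin{proof}
We may assume that the right hand side is positive. Take $\epsilon>0$ so small that $s:=\kappa\delta+(1-\kappa)(s_0-\epsilon\delta)>0$, and note that $s<\delta$. Arrange \eqref{normal} as before, and also that $3r_m^{u_i}<t_0$ for all $i$ and $m$.

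Fix $m$ and write $a_i=r_m^{u_i}$ and $b_i=r_m^{v_{i,m}}$. Choose a maximal subset $Y_i\subset\cR_{i,m}$ whose points are at mutual distance at least $a_i$. It is finite by \eqref{AR}, and the balls $B(x,2a_i)$ with $x\in Y_i$ cover $\Delta(\cR_{i,m},a_i)$. For each $(x_1,\dots,x_p)\in\prod_iY_i$, form the pair
\[
Q=\prod_{i=1}^pB(x_i,2a_i),\qquad E=\prod_{i=1}^pD_i,\qquad\text{where}\quad D_i:=B(x_i,a_i)\cap\Delta(\cR_{i,m},b_i).
\]
List the pairs arising from all $m$ as $(Q_n,E_n)$. Each $m$ contributes finitely many, so \eqref{Q} holds and $\limsup E_n$ lies in the set whose dimension we want.

Let $U=\prod_iU_i$ be a closed ball of radius $\rho\le1$ that meets $E$. By \eqref{scaling}, or by \eqref{AR} if $b_i=a_i$, we have $\mu_i(D_i)\asymp a_i^{\delta_i\kappa}b_i^{\delta_i(1-\kappa)}$. We claim that
\[
\frac{\mu_i(D_i\cap U_i)}{\mu_i(D_i)}\ \ll\ \min\{1,\rho/a_i\}^{\delta_i\kappa}\,\min\{1,\rho/b_i\}^{\delta_i(1-\kappa)}.
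\]
This is trivial if $\rho\ge a_i$, and it follows from \eqref{AR} if $\rho\le b_i$. If $b_i<\rho<a_i$, then $U_i\subset B(y,3\rho)$ for some $y\in\cR_{i,m}$, and the claim follows from \eqref{scaling}.

The bound \eqref{lower} holds unchanged. Multiplying the claim over $i$ and dividing by \eqref{lower}, we obtain the left hand side of \eqref{product} raised to the power $1-\kappa$. This is at most $\rho^{s-\delta}$, which proves \eqref{key}. Apply Proposition~\ref{transfer} and let $\epsilon\to0$.
\end{proof}

\begin{remark}
Theorem~\ref{resonant} contains \cite[Theorem~6.1]{LLVWZ}. Indeed, in the notation of that paper,
\[
\kappa\delta+(1-\kappa)\,s(\vu,\vv,i)=\theta_i^*(\vu,\vv)+\kappa\sum_{k\in\cK_3(i)}\delta_k\qquad(i\in\cL).
\]
Also $\kappa\delta+(1-\kappa)\sum_{k\in\cL}\delta_k\ge\sum_{k\in\cL}\delta_k$. So our lower bound is at least their $s_0^*(\vu,\vv)$.
\end{remark}

\end{document}
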